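\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newcommand\RR{\mathbb R}
\DeclareMathOperator\conv{conv}
\DeclareMathOperator\Vertices{Vert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\title[Hubs and props]{Hubs and props or how to tell\\ whether all triangulations are regular}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52B11 (52B35, 52B55, 52C25)}
\keywords{regular triangulations, secondary polytopes, Gale transforms, order types}

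\begin{document}

\begin{abstract}
  The planar point sets all of whose triangulations are regular are characterized by the absence of a \emph{hub},
  a convex polygon with a point of the set in the opposite cone at each vertex.
  This condition can be tested in quadratic time.
  For points in general position the classification is extended to all dimensions:
  with finitely many exceptional order types in total, a set of $n$ points in dimension $d\ge3$
  has only regular triangulations if and only if $n\le d+3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent
Regular triangulations of point sets occur in the theory of Gr\"obner bases, in toric geometry and in mesh
generation; the book of De Loera, Rambau and Santos \cite{DRS} is the standard reference.
They form the vertices of the \emph{secondary polytope} of Gelfand, Kapranov and Zelevinsky \cite{GKZ}.
Non-regular triangulations have no comparable structure, and so one would like to know when they are absent.
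This paper addresses the problem of deciding which point sets have only regular triangulations.
We solve it for all planar point sets.
For point sets in general position we solve it in all dimensions, up to finitely many order types.

It is classical that all triangulations are regular for points on a line and for the vertices of a convex polygon.
Lee \cite{Lee} proved the same for at most $d+3$ points in $\RR^d$.
Athanasiadis, De Loera, Reiner and Santos \cite{ADRS} determined the cyclic polytopes with only regular
subdivisions; besides the cases just mentioned these are $C(7,3)$, $C(8,3)$ and $C(8,4)$.
De Loera, Ho\c sten, Santos and Sturmfels \cite{DHSS} showed that $C(12,8)$ has non-regular triangulations in every
realization.
As noted in \cite{WW}, Ramsey's theorem transfers this to all sufficiently large point sets in general position
in~$\RR^8$.
The work closest to ours is that of Wagner and Welzl \cite{WW} on $n$ points in general position in the plane.
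They proved that all triangulations are regular if and only if the poset of all subdivisions has height $n-3$.
They also found arbitrarily large sets which have a non-regular triangulation while no proper subset has one.
So it does not suffice to inspect subsets of bounded size, and the poset in their criterion is exponentially large.
To our knowledge, neither a criterion in terms of the points themselves nor an efficient test has been known.

Let $P\subset\RR^2$ be finite, and let $H$ be a convex polygon with vertices in $P$.
A point \emph{props} a vertex of $H$ if it lies strictly beyond both edges at that vertex.
We call $H$ a \emph{hub} if each of its vertices is propped by some point of~$P$.
The first of our two main results, Theorem~\ref{thm:plane}, states that $P$ has a non-regular triangulation if and
only if it has a non-regular subdivision, and that this happens if and only if it has a hub.
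Collinear points are allowed.
A hub can be found greedily, and this gives a test which runs in time $O(n^2)$.

The second main result, Theorem~\ref{thm:all}, shows that higher dimensions contribute no further infinite family in
general position.
There is a constant $N$, independent of the dimension, such that a set of $n\ge N$ points in general position in
$\RR^d$, where $d\ge3$, has only regular triangulations if and only if $n\le d+3$.
In particular, for $d\ge55$ the bound in Lee's theorem is sharp for \emph{every} point set in general position.
The three cyclic polytopes above show that small exceptions exist.
We do not determine the finite list of exceptions, and our value for $N$ is very large.

Section~\ref{sec:tools} fixes the terminology and introduces hubs.
In Section~\ref{sec:necessary} we extract a hub from a non-regular subdivision, as the convex hull of the support of
a minimal infinitesimal motion.
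Section~\ref{sec:sufficient} goes in the opposite direction.
We surround a hub by a twisted ring of triangles and then triangulate its interior so that no height function fits
both parts.
This completes the proof of Theorem~\ref{thm:plane}.

Section~\ref{sec:higher} treats higher dimensions and ends with Theorem~\ref{thm:all}.
The uniformity in the dimension comes from applying the empty hexagon theorem to a Gale transform.
The recognition algorithm is the subject of Section~\ref{sec:algorithm}.
A few open questions follow, and an appendix lists the cells of one explicit subdivision.

\section{Basic tools}\label{sec:tools}

\subsection{Subdivisions and heights}
Throughout, $P\subset\RR^d$ is a finite set which affinely spans $\RR^d$, where $d\ge1$.
It is in \emph{general position} if any $d+1$ of its points are affinely independent.
A \emph{subdivision} of $P$ is a polytopal complex with vertices in $P$ whose union is $\conv P$.
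It is a \emph{triangulation} if all its cells are simplices.
Not every point of $P$ needs to be a vertex.
The triangulations of $P$, viewed as set systems, only depend on the \emph{order type} of $P$, that is, on the
orientations of its $(d+1)$-tuples \cite[Chapter~4]{DRS}.

A height function $h:P\to\RR$ \emph{induces} a subdivision if for each maximal cell $\sigma$ there is an affine
function $h_\sigma$ such that
\begin{equation}\label{eq:induce}
  h_\sigma=h \ \text{ on } \Vertices\sigma
  \qquad\text{and}\qquad
  h_\sigma<h \ \text{ on } P\setminus\Vertices\sigma \enspace.
\end{equation}
A subdivision is \emph{regular} if some $h$ induces it.
Equivalently, its maximal cells are the maximal domains of linearity of a convex function on $\conv P$.

The following facts are standard.

\begin{lemma}\label{lem:extend}
  \leavevmode
  \begin{enumerate}
  \item Let $Q\subseteq P$ affinely span $\RR^d$.
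    Each triangulation of $Q$ is a subcomplex of a triangulation of $P$.
    If $Q$ has a non-regular triangulation, then so does $P$.
  \item If $d=2$, then each two-dimensional simplicial complex with vertices in $P$ is a subcomplex of a
    triangulation of $P$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (1) add the points of $P\setminus Q$ one at a time.
  A point in the current convex hull is left unused, and any other point is joined to the boundary faces visible from
  it.
  If $h$ induces the result, then its restriction to $Q$ induces the original triangulation.
  For (2) add non-crossing edges between the vertices of the complex as long as possible.
  This triangulates its vertex set, and (1) applies.
\end{proof}

\subsection{Props and hubs}
Let $H\subset\RR^2$ be a convex polygon with vertices $u_1,\dots,u_k$ in cyclic order, where $k\ge3$ and indices are
taken modulo $k$.
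We write $e_i$ for the edge $[u_i,u_{i+1}]$.
Let $\ell_i$ be an affine function which vanishes on $e_i$ and is negative in the interior of $H$.
A point $w$ \emph{sees} $e_i$ if $\ell_i(w)>0$.

\begin{definition}[prop/hub]
  A point \emph{props} the vertex $u_i$ if it sees both $e_{i-1}$ and $e_i$.
  The polygon $H$ is a \emph{hub} of $P$ if each vertex of $H$ belongs to $P$ and is propped by a point of $P$.
\end{definition}

There are two other ways to say that $w$ props $u_i$.
One is that $u_i$ lies in the interior of the triangle $\conv(u_{i-1},u_{i+1},w)$.
The other is that $w-u_i$ lies in the interior of the \emph{opposite cone}, which is generated by the vectors $u_i-x$
for $x\in H$.
A hub may contain further points of $P$, and one point may prop several vertices.

\begin{lemma}\label{lem:visible}
  No point sees all edges of $H$, and the vertices propped by one point form an interval in the cyclic order.
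  If two points both see two distinct edges $e_i$ and $e_j$, then they prop a common vertex.
\end{lemma}
\begin{proof}
  Place the origin in the interior of $H$ and scale so that $\ell_i(x)=\langle n_i,x\rangle-1$.
  The $n_i$ are the vertices of the polar polygon, in cyclic order, and $w$ sees $e_i$ if and only if
  $\langle n_i,w\rangle>1$.
  So the edges seen by $w$ form a path along which the outer normal turns by less than $\pi$.
  This gives the first claim.
  Two paths in the boundary of $H$ start with $e_i$ and end with $e_j$, and their turning angles add up to $2\pi$.
  Hence both points see the same one of these paths, and it has at least two edges.
\end{proof}

\begin{example}
  Let $H$ have the vertices $(0,0)$, $(1,0)$, $(0,1)$, and let $P$ consist of these together with
  $(-\varepsilon,-1)$, $(2,-\varepsilon)$ and $(-1,2+\varepsilon)$.
  For $\varepsilon>0$ the triangle $H$ is a hub, and $P$ has the order type of the well-known six-point set with a
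  non-regular triangulation \cite[Section~7.1]{DRS}.
  For $\varepsilon=0$ there is no hub, since the vertices of a hub are interior points of $\conv P$.
  By Theorem~\ref{thm:plane} all triangulations are regular in that case.
  So it matters that the inequalities in the definition are strict.
\end{example}

\section{Every non-regular subdivision gives rise to a hub}\label{sec:necessary}
\noindent
In this section $\Sigma$ is a subdivision of a planar point set $P$.
A vertex of $\Sigma$ is a vertex of each cell which contains it.
Therefore consecutive edges at an interior vertex enclose an angle smaller than $\pi$.

\subsection{Non-regular subdivisions can be contracted}
We use Maxwell's correspondence between liftings and stresses, together with the duality between stresses and
infinitesimal motions.
This combination is familiar from rigidity theory; see, e.g., \cite{CDR}.

\begin{definition}[contraction]
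  A \emph{contraction} of $\Sigma$ assigns a vector $y_u\in\RR^2$ to each vertex $u$ such that $y_u=0$ for all $u$ in
  the boundary of $\conv P$, not all $y_u$ vanish, and
  \begin{equation}\label{eq:contraction}
    \langle y_u-y_v,\,u-v\rangle\ \le\ 0 \qquad\text{for each edge $uv$ of $\Sigma$.}
  \end{equation}
  Its \emph{support} is the set of vertices $u$ with $y_u\neq0$.
\end{definition}

\begin{lemma}\label{lem:contraction}
  If $\Sigma$ is not regular, then it has a contraction.
\end{lemma}
\begin{proof}
  Suppose that there are positive numbers $\omega_{uv}$ on the interior edges such that
  \begin{equation}\label{eq:equilibrium}
    \sum_{v\,:\,uv\in\Sigma}\omega_{uv}\,(u-v)\ =\ 0 \qquad\text{for each interior vertex $u$.}
  \end{equation}
  Assign the zero function to one maximal cell.
  When crossing an edge $uv$, add the affine function $x\mapsto\pm\,\omega_{uv}\det(v-u,x-u)$, with the sign which
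  makes it positive on the cell being entered.
  By \eqref{eq:equilibrium} these increments cancel around each interior vertex.
  As $\conv P$ is simply connected, we obtain a continuous function which is affine on each cell and strictly convex
  across each interior edge.
  Then $\Sigma$ is regular.

  So \eqref{eq:equilibrium} has no positive solution.
  By Stiemke's theorem of the alternative, if a system $A\omega=0$ has no positive solution, then there is a vector
  $y$ with $A^Ty\le0$ and $A^Ty\ne0$.
  In our case $y$ consists of one vector $y_u$ for each interior vertex.
  After extending by zero on the boundary, the entry of $A^Ty$ at $uv$ is the left-hand side of
  \eqref{eq:contraction}.
\end{proof}

\subsection{Minimal supports span hubs}

\begin{proposition}\label{prop:necessary}
  If $P$ has a non-regular subdivision, then it has a hub.
\end{proposition}
\begin{proof}
  Choose a contraction $y$ of that subdivision whose support $U$ is minimal with respect to inclusion.
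  For an edge $uv$ with $u\in U$ and $v\notin U$ the inequality \eqref{eq:contraction} reads
  \begin{equation}\label{eq:pinned}
    \langle y_u,\,v-u\rangle\ \ge\ 0\enspace.
  \end{equation}
  The edges at an interior vertex positively span the plane.
  So $U=\{u\}$ would force $y_u=0$, and we conclude that $|U|\ge2$.

  Let $u$ be a vertex of $\conv U$, and let $K$ be the cone generated by the vectors $u-x$ for $x\in U$.
  We claim that there is an edge $uw$ with $w-u$ in the interior of $K$, taken in $\RR^2$.
  Otherwise there are consecutive edges $uv$ and $uv'$ such that $K$ lies in the pointed cone generated by $v-u$
  and $v'-u$.
  That cone does not contain $u-v$ or $u-v'$, so neither $v$ nor $v'$ belongs to $U$.
  Now \eqref{eq:pinned} shows that $\langle y_u,\cdot\rangle$ is non-negative on $K$, that is,
  \[
    \langle y_u,\,u-x\rangle\ \ge\ 0\qquad\text{for all } x\in U\enspace.
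  \]
  Replace $y_u$ by zero.
  For an edge $ux$ with $x\notin U$ the left-hand side of \eqref{eq:contraction} becomes zero.
  For an edge $ux$ with $x\in U$ it decreases by $\langle y_u,u-x\rangle\ge0$.
  So we have a contraction with the non-empty support $U\setminus\{u\}$, contrary to the choice of $y$.

  This proves the claim.
  It follows that $\conv U$ is two-dimensional and that each of its vertices is propped by a point of $P$.
\end{proof}

\section{Every hub gives rise to a non-regular triangulation}\label{sec:sufficient}
\noindent
For a triangular hub the following construction is the classical twisted triangle.
There one normalizes the heights to vanish on the inner triangle and finds a cyclic chain of inequalities.
A hub with more vertices can bend, and this adds a term to each of these inequalities.
We will control the sum of the extra terms through the choice of the diagonals of the hub.

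\subsection{The outside: a ring of triangles}

\begin{lemma}\label{lem:unique}
  If $P$ has a hub, then there are a hub $H$ and a set $W\subseteq P$ such that each vertex of $H$ is propped by
  exactly one point of $W$.
\end{lemma}
\begin{proof}
  Take a hub $H$ with as few vertices as possible and an inclusion-minimal set $W\subseteq P$ which contains a prop
  for each vertex.
  Suppose that two distinct points $w,w'\in W$ prop $u_i$.
  By minimality, neither of the two intervals of vertices which they prop contains the other.
  So these intervals do not both begin at $u_i$, and they do not both end at $u_i$.
  Hence each of $u_{i-1}$ and $u_{i+1}$ is propped by $w$ or by $w'$.
  In particular, one point sees three edges, and so $k\ge4$.

  Let $H'$ be the convex hull of the vertices other than $u_i$.
  Both $w$ and $w'$ see its new edge $[u_{i-1},u_{i+1}]$, because $u_i$ is interior to the triangle which either of
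  them forms with that edge.
  Thus $u_{i-1}$ and $u_{i+1}$ are propped in $H'$, and nothing changes at the other vertices.
  So $H'$ is a hub with fewer vertices, a contradiction.
\end{proof}

We fix such a pair $H$, $W$ and write $w_i$ for the point of $W$ which props $u_i$.
By Lemma~\ref{lem:visible} the $w_i$ are not all equal.
Consider the positive numbers
\[
  r_i\ :=\ \frac{\ell_i(w_i)}{\ell_{i-1}(w_i)}\enspace.
\]
Their product does not depend on the scaling of the $\ell_i$, and reversing the cyclic order inverts it.
We choose the order in which the product is at least one.
Then we rescale $\ell_2,\dots,\ell_k$ in turn to achieve $r_2=\dots=r_k=1$.
As a result,
\begin{equation}\label{eq:ratios}
  r_i\ \ge\ 1\qquad\text{for all } i\enspace.
\end{equation}
Now put $\tau_i:=\conv(u_i,u_{i+1},w_{i+1})$; see Figure~\ref{fig:ring}.

\begin{figure}[htb]
  \centering
  \begin{tikzpicture}[scale=0.95]
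    \foreach \a in {0,90,180,270} {
      \begin{scope}[rotate=\a]
        \filldraw[fill=gray!25,thick] (1,0) -- (0,1) -- (0,2.2) -- cycle;
        \fill (1,0) circle (2pt);
        \fill (2.2,0) circle (2pt);
      \end{scope}
    }
    \node at (0,0) {$H$};
    \node[above right] at (1,0) {$u_1$};
    \node[above left] at (0,1) {$u_2$};
    \node[right] at (2.2,0) {$w_1$};
    \node[above] at (0,2.2) {$w_2$};
    \node at (0.24,1.15) {\footnotesize$\tau_1$};
  \end{tikzpicture}
  \caption{A hub, its props and the triangles $\tau_i$.}
  \label{fig:ring}
\end{figure}

\begin{lemma}\label{lem:ring}
  Any two of the polygons $H,\tau_1,\dots,\tau_k$ meet in a common face.
\end{lemma}
\begin{proof}
  Since $w_{i+1}$ sees $e_i$, we have $\tau_i\cap H=e_i$.
  Let $i\ne j$, and abbreviate $a=w_{i+1}$ and $b=w_{j+1}$.
  If $a=b$, then $\tau_i\cap\tau_j$ is the convex hull of $a$ and $e_i\cap e_j$.
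  This is because each ray from $a$ meets the union of the edges seen by $a$ at most once.

  If $a\ne b$, then $a$ and $b$ prop no common vertex.
  By Lemma~\ref{lem:visible} they do not both see both $e_i$ and $e_j$, and by symmetry we may assume that
  $\ell_j(a)\le0$.
  For large $c>0$ the function $g=\ell_i-c\,\ell_j$ is positive at $a$ and negative at $b$.
  It is non-positive on $e_j$.
  On $e_i$ it is non-negative and vanishes only on $e_i\cap e_j$.
  Therefore $\tau_i\cap\tau_j=e_i\cap e_j$.
\end{proof}

\subsection{The inside: choosing the diagonals}
The next statement holds for every convex polygon.

\begin{proposition}\label{prop:polygon}
  Let $V$ be the vertex set of a convex polygon, and let $\mu(h)=\sum_{v\in V}\mu_v\,h(v)$ be a linear form on $\RR^V$
  which vanishes on affine functions.
  Then there is a triangulation $\Gamma$ of $V$ such that $\mu(h)\le0$ for each $h$ which induces $\Gamma$.
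\end{proposition}
\begin{proof}
  For distinct $a,b\in V$ let $\ell$ be a non-zero affine function which vanishes at $a$ and $b$, and put
  $\ell_+=\max(\ell,0)$.
  Since $\ell_+-(-\ell)_+=\ell$ is affine, the sign of $\mu(\ell_+)$ only depends on $a$ and $b$.
  We call the segment $ab$ \emph{admissible} if $\mu(\ell_+)\le0$.
  The edges of the polygon are admissible.

  If $h$ induces a triangulation, then its piecewise linear interpolation is convex.
  Hence it is the sum of an affine function and of one function $\ell_+$ for each diagonal; this is the split
  decomposition, cf.~\cite{HJ}.
  So it suffices to find a triangulation whose diagonals are admissible.
  Such a triangulation is obtained by starting from an edge and applying the following claim repeatedly.

  \smallskip
  \emph{Claim.
  Let $ab$ be admissible, and let $c_1,\dots,c_m$, where $m\ge1$, be the vertices on one side of $ab$, ordered from $a$
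  to $b$.
  Then there is an index $j$ such that both $ac_j$ and $c_jb$ are admissible.}
  \smallskip

  Let $\delta$ be an affine function which vanishes at $a$ and $b$ and is positive at the $c_i$.
  Let $\alpha$ be an affine function with $\alpha(a)=0$ and $\alpha(b)=1$, and put $\beta=1-\alpha$.
  We define
  \[
    x_i=\frac{\alpha(c_i)}{\delta(c_i)}\,,\qquad
    y_i=\frac{\beta(c_i)}{\delta(c_i)}\,,\qquad
    \nu_i=\mu_{c_i}\,\delta(c_i)\,,\qquad
    S_i=\nu_1+\dots+\nu_i\enspace.
  \]
  Then $S_m=\mu(\delta_+)\le0$.

  The function $x_j\delta-\alpha$ vanishes at $a$ and $c_j$ and is negative at $b$.
  So the vertices where it is positive are precisely $c_1,\dots,c_{j-1}$.
  Likewise, $y_j\delta-\beta$ vanishes at $c_j$ and $b$ and is positive precisely at $c_{j+1},\dots,c_m$.
  This shows that $x_1<\dots<x_m$ and $y_1>\dots>y_m$.
  It also shows that $ac_j$ and $c_jb$ are both admissible if and only if the two numbers
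  \[
    \phi_j=\sum_{i<j}\nu_i\,(x_j-x_i)
    \qquad\text{and}\qquad
    \psi_j=\sum_{i>j}\nu_i\,(y_j-y_i)
  \]
  are non-positive.

  For $i<m$ put $\kappa_i=(y_i-y_{i+1})/(x_{i+1}-x_i)>0$, and let $\kappa_m=0$.
  For $i\le m-2$ the affine function $\kappa_i(\alpha-x_i\delta)+(\beta-y_i\delta)$ vanishes on the edge $c_ic_{i+1}$
  and takes the value $1$ at $a$.
  So it is positive at $c_{i+2}$, which says that $\kappa_{i+1}<\kappa_i$.
  Altogether, $\kappa_1>\dots>\kappa_m$.

  Choose $j$ such that $\phi_j$ is minimal.
  Then $\phi_j\le\phi_1=0$.
  Using $S_m\le0$, the identity $\phi_{i+1}-\phi_i=(x_{i+1}-x_i)S_i$ and summation by parts, we get
  \begin{align*}
    \psi_j\ &=\ \sum_{i=j}^{m-1}(y_i-y_{i+1})(S_m-S_i)
    \ \le\ -\sum_{i=j}^{m-1}\kappa_i\,(\phi_{i+1}-\phi_i)\\
    &=\ -\sum_{i=j+1}^{m}(\kappa_{i-1}-\kappa_i)(\phi_i-\phi_j)\ \le\ 0\enspace.
  \end{align*}
  This proves the claim.
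\end{proof}

\subsection{No height function fits both parts}

\begin{proposition}\label{prop:sufficient}
  If $P$ has a hub, then it has a non-regular triangulation.
\end{proposition}
\begin{proof}
  We keep $H$, $w_i$, $r_i$ and $\tau_i$ as above.
  For a function $h$ on the vertices of $H$ let $L_i$ be the affine function which agrees with $h$ at $u_{i-1}$, $u_i$
  and $u_{i+1}$.
  The expression
  \[
    \mu(h)\ :=\ \sum_{i=1}^k\frac{L_i(w_{i+1})-L_{i+1}(w_{i+1})}{\ell_i(w_{i+1})}
  \]
  is linear in $h$, and it vanishes if $h$ is affine.
  Let $\Gamma$ be a triangulation of the vertex set of $H$ as in Proposition~\ref{prop:polygon}.
  By Lemmas~\ref{lem:ring} and~\ref{lem:extend} some triangulation $\Delta$ of $P$ contains $\Gamma$ and all the
  $\tau_i$.

  Suppose that $h$ induces $\Delta$.
  Its restriction induces $\Gamma$, and thus $\mu(h)\le0$.
  The functions $h_{\tau_i}$ and $L_i$ agree on $e_i$, so
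  \[
    h_{\tau_i}\ =\ L_i+s_i\,\ell_i
  \]
  for some real number $s_i$.
  From \eqref{eq:induce} we get $h_{\tau_i}(u_{i-1})<h(u_{i-1})=L_i(u_{i-1})$.
  As $\ell_i(u_{i-1})<0$, this gives $s_i>0$.

  Again by \eqref{eq:induce}, we have $h_{\tau_i}(w_{i+1})=h(w_{i+1})\ge h_{\tau_{i+1}}(w_{i+1})$.
  Dividing by $\ell_i(w_{i+1})>0$ yields
  \[
    \frac{L_i(w_{i+1})-L_{i+1}(w_{i+1})}{\ell_i(w_{i+1})}\ \ge\ r_{i+1}\,s_{i+1}-s_i\enspace.
  \]
  This inequality is strict if $w_{i+1}\ne w_{i+2}$, which is the case for at least one~$i$.
  Summing up and using \eqref{eq:ratios} we obtain $\mu(h)>\sum_i(r_i-1)s_i\ge0$, a contradiction.
\end{proof}

The planar case is now complete.

\begin{theorem}\label{thm:plane}
  For a finite set $P$ which affinely spans $\RR^2$ the following are equivalent.
  \begin{enumerate}
  \item All triangulations of $P$ are regular.
  \item All subdivisions of $P$ are regular.
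  \item The set $P$ has no hub.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Proposition~\ref{prop:sufficient} shows that (1) implies (3), and Proposition~\ref{prop:necessary} shows that (3)
  implies (2).
  Statement (1) is a special case of (2).
\end{proof}

\section{Higher dimensions add only finitely many cases}\label{sec:higher}
\noindent
In this section $P\subset\RR^d$ is in general position.
We first show that in large dimensions any $d+4$ points have a non-regular triangulation.
This leaves finitely many dimensions, and in each of them Ramsey's theorem will bound the number of points.

\subsection{Circuits and flips}
We recall some facts from \cite[Section~2.4]{DRS}.
Any set $Z$ of $d+2$ points of $P$ is the support of an affine dependence $\lambda\in\RR^P$, unique up to scaling,
which we call a \emph{circuit}.
Let $\Delta(\lambda)$ be the complex with the maximal simplices $\conv(Z\setminus\{z\})$ for $\lambda_z>0$.
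Then $\Delta(\lambda)$ and $\Delta(-\lambda)$ are the two triangulations of $Z$.
By general position they agree on the boundary of $\conv Z$.
So, if a triangulation of $P$ contains $\Delta(\lambda)$, then replacing it by $\Delta(-\lambda)$ gives another
triangulation.
This operation is called a \emph{flip}.

\begin{observation}\label{obs:circuit}
  If $h$ induces a triangulation which contains $\Delta(\lambda)$, then $\langle\lambda,h\rangle>0$.
  Indeed, for $\sigma=\conv(Z\setminus\{z\})$ with $\lambda_z>0$ we have
  $\langle\lambda,h\rangle=\langle\lambda,h-h_\sigma\rangle=\lambda_z\,(h(z)-h_\sigma(z))$.
\end{observation}

\subsection{Few points in large dimensions}
Suppose that $|P|=d+4$.
A \emph{Gale transform} of $P$ is a family of vectors $g_p\in\RR^3$, for $p\in P$, such that the affine dependences of
$P$ are precisely the vectors $(\varphi(g_p))_{p\in P}$, where $\varphi$ runs through the linear forms on $\RR^3$.
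The $g_p$ add up to zero, and by general position any three of them are linearly independent.

For distinct $a,b,c\in P$ we write $\sigma_{abc}$ for the simplex $\conv(P\setminus\{a,b,c\})$ and $C_{abc}$ for the
open cone generated by $g_a$, $g_b$, $g_c$.
The closed cone generated by $g_a$ and $g_b$ is the \emph{arc} $ab$.
Two distinct arcs \emph{cross} if their relative interiors meet.
In this case they have no common endpoint and span different planes.

The linear map $h\mapsto\bar h:=\sum_p h(p)\,g_p$ is onto $\RR^3$ and vanishes on affine functions.
For $\sigma=\sigma_{abc}$ we thus have $\bar h=\sum_{p\in\{a,b,c\}}(h(p)-h_\sigma(p))\,g_p$, where $h_\sigma$
interpolates $h$ on $\sigma$.
Consequently,
\begin{equation}\label{eq:gale}
  \text{$\sigma_{abc}$ satisfies \eqref{eq:induce}}\quad\iff\quad\bar h\in C_{abc}\enspace.
\end{equation}
If $x\in\RR^3$ lies on no arc, then the simplices $\sigma_{abc}$ with $x\in C_{abc}$ form a regular triangulation
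$\Delta_x$; see \cite[Section~5.4]{DRS}.

The idea of detecting non-regular triangulations through crossing arcs belongs to the theory of virtual chambers
\cite{DHSS,AS}.
To find suitable arcs in an arbitrary Gale transform we use the empty hexagon theorem of Gerken \cite{Gerken} and
Nicol\'as \cite{Nicolas}.
In the sharp form due to Heule and Scheucher \cite{HS} it says that each set of at least $30$ points in general
position in the plane contains the vertices of a convex hexagon with no point of the set in its interior.
Only the number $55$ below depends on the value $30$.

\begin{proposition}\label{prop:corank}
  For $d\ge55$ every set of $d+4$ points in general position in $\RR^d$ has a non-regular triangulation.
\end{proposition}
\begin{proof}
  Suppose that all triangulations of such a set $P$ are regular.
  This persists under small perturbations, since the order type does not change and the inequalities in
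  \eqref{eq:induce} are strict.
  Any small perturbation of the $g_p$ which keeps their sum zero is a Gale transform of a small perturbation of $P$.
  So we may assume that no three arcs have a common relative interior point.

  There are at least $59$ vectors $g_p$, so some open linear half-space contains at least $30$ of them.
  Intersect their rays with an affine plane $E$ in that half-space.
  Among the resulting points there is an empty convex hexagon.
  Its three main diagonals cross pairwise.
  Consider all triples of arcs which cross pairwise at points of $E$ in the interior of the hexagon.
  The three crossing points of such a triple span a triangle.
  Choose a triple $a_1b_1$, $a_2b_2$, $a_3b_3$ whose triangle $t$ is minimal with respect to inclusion.
  Let $x_{12}$, $x_{13}$, $x_{23}$ be the corners of $t$, where $x_{ij}$ lies on the $i$th and the $j$th arc.

  No arc meets the interior of $t$.
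  Indeed, such an arc could neither end in $t$, as the hexagon is empty, nor pass through a corner.
  So it would cross two sides of $t$ and form a smaller triangle with them.

  Pick $x$ in the interior of $t$.
  Let $\varphi_i$ be a linear form which vanishes on the arc $a_ib_i$ and is positive at $x$.
  Then $\lambda_i=(\varphi_i(g_p))_{p\in P}$ is a circuit with support $P\setminus\{a_i,b_i\}$.
  If $\varphi_i(g_p)>0$, then $C_{a_ib_ip}$ contains the interior points of $t$ close to the midpoint of the $i$th
  side.
  The boundary of that cone consists of arcs, so the cone contains the whole interior of $t$.
  This shows that $\Delta_x$ contains $\Delta(\lambda_i)$ for $i=1,2,3$.
  No two of these subcomplexes share a maximal simplex, because the pairs $\{a_i,b_i\}$ are disjoint.
  Hence we can perform all three flips, and we call the result $\Delta$.

  Let $h$ induce $\Delta$.
  Observation~\ref{obs:circuit} gives $\varphi_i(\bar h)=\langle\lambda_i,h\rangle<0$ for all $i$, and so
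  \[
    -\bar h\ =\ c_{12}\,x_{12}+c_{13}\,x_{13}+c_{23}\,x_{23}\qquad\text{with all } c_{ij}>0\enspace.
  \]
  Let $p$ be the endpoint of the second arc for which $x_{12}$ lies between $g_p$ and $x_{23}$.
  Then $g_p=s\,x_{12}-s'x_{23}$ with $s,s'>0$, and in particular $\varphi_1(g_p)<0$.
  So $\sigma_{a_1b_1p}$ belongs to $\Delta(-\lambda_1)$, and \eqref{eq:gale} yields $\bar h\in C_{a_1b_1p}$.
  Since $x_{12}$ lies on the first arc, it follows that $\bar h=z-c\,x_{23}$ for some $z$ on the first arc and some
  $c>0$.
  Applying $\varphi_1$ to both expressions for $\bar h$ shows that $c=c_{23}$.
  Therefore $z+c_{12}\,x_{12}+c_{13}\,x_{13}=0$.
  This is impossible, as all three summands lie on the first arc, which is a pointed cone.
\end{proof}

\subsection{Many points in a fixed dimension}
A sequence $p_1,\dots,p_n$ in general position in $\RR^d$ is \emph{cyclic} if all $(d+1)$-tuples with increasing
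indices have the same orientation.
Up to a reflection it has the order type of the vertices of $C(n,d)$, but it need not lie on a moment curve.
Non-regular triangulations of cyclic polytopes were studied in \cite{DHSS,ADRS}.
Regularity depends on the coordinates, and we need a statement which covers all cyclic sequences in every dimension
$d\ge3$.
So we give a direct argument.

\begin{lemma}\label{lem:fourteen}
  Every cyclic sequence of $14$ points in $\RR^3$ has a non-regular triangulation.
\end{lemma}
\begin{proof}
  Appendix~\ref{sec:appendix} describes a subdivision of $C(14,3)$ into seven tetrahedra and eleven cells with five
  vertices.
  Each of the latter can be triangulated in two ways, independently.
  The resulting $2^{11}$ set systems are triangulations of every cyclic sequence of $14$ points in $\RR^3$.

  Fix such a sequence, and let $\lambda_1,\dots,\lambda_{11}$ be the circuits supported on the eleven cells.
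  The space of affine dependences has dimension $14-4=10$.
  So there is a non-trivial relation $\sum_i c_i\lambda_i=0$.
  After replacing some $\lambda_i$ by $-\lambda_i$ all $c_i$ are non-negative.
  One of our triangulations contains $\Delta(\lambda_i)$ for all $i$.
  If $h$ induced it, then Observation~\ref{obs:circuit} would give $0=\sum_ic_i\langle\lambda_i,h\rangle>0$.
\end{proof}

To raise the dimension we use a theorem of Rambau \cite{Rambau}: each triangulation of $C(n,d)$ is the link of the
last vertex in some triangulation of $C(n+1,d+1)$.

\begin{proposition}\label{prop:ramsey}
  For each $d\ge3$ there is a number $N_d$ such that every set of at least $N_d$ points in general position in $\RR^d$
  has a non-regular triangulation.
\end{proposition}
\begin{proof}
  We show by induction that every cyclic sequence of $n=d+11$ points in $\RR^d$ has a non-regular triangulation.
  Lemma~\ref{lem:fourteen} is the case $d=3$.
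  Let $p_1,\dots,p_{n+1}$ be cyclic in $\RR^{d+1}$, and move the vertex $p_{n+1}$ to the origin.
  A hyperplane which separates it from the other points meets the segment $[0,p_i]$ in a point $q_i=t_ip_i$, where
  $t_i>0$.
  The sequence $q_1,\dots,q_n$ is cyclic in that hyperplane, so it has a non-regular triangulation $\Delta$.
  By Rambau's theorem $\Delta$ is the link of $p_{n+1}$ in a triangulation $\Delta'$ of $p_1,\dots,p_{n+1}$.

  Suppose that $h$ induces $\Delta'$.
  We may assume that $h(p_{n+1})=0$.
  Then $h_\sigma$ is linear for each maximal simplex $\sigma$ at $p_{n+1}$, and hence the heights
  $q_i\mapsto t_i\,h(p_i)$ induce $\Delta$.
  This contradiction completes the induction.

  Now number the points of $P$ and color the increasing $(d+1)$-tuples by their orientation.
  If $P$ is large enough, Ramsey's theorem gives a cyclic subsequence of length $d+11$.
  Lemma~\ref{lem:extend} finishes the proof.
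\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:all}
  There is a constant $N$ such that the following holds for all $d\ge1$.
  Let $P$ be a set of $n$ points in general position which affinely spans $\RR^d$, and assume that $n\ge N$.
  Then all triangulations of $P$ are regular if and only if
  \begin{enumerate}
  \item $d=1$, or
  \item $d=2$ and $P$ has no hub, or
  \item $n\le d+3$.
  \end{enumerate}
  The assumption $n\ge N$ is only needed for $3\le d\le54$.
\end{theorem}
\begin{proof}
  Each subdivision of an interval is regular.
  Lee's theorem says that all triangulations are regular if $n\le d+3$; see \cite{Lee} and \cite[Section~5.5]{DRS}.
  The case $d=2$ is Theorem~\ref{thm:plane}.

  It remains to find a non-regular triangulation when $d\ge3$ and $n\ge d+4$.
  For $d\ge55$ apply Proposition~\ref{prop:corank} to any $d+4$ of the points and use Lemma~\ref{lem:extend}.
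  For $3\le d\le54$ apply Proposition~\ref{prop:ramsey}, with $N:=\max(N_3,\dots,N_{54})$.
\end{proof}

\section{Application: a recognition algorithm}\label{sec:algorithm}
\noindent
A planar point set may span exponentially many convex polygons, and the examples of Wagner and Welzl \cite{WW} imply
that its smallest hub can have arbitrarily many vertices.
Nevertheless a hub can be found by peeling.
Start with $U=P$.
As long as $\conv U$ is a polygon with a vertex that no point of $P$ props, delete such a vertex from $U$.
Deleted points remain available as props.

\begin{corollary}\label{cor:algorithm}
  All triangulations of a planar set $P$ of $n$ points are regular if and only if peeling ends with a collinear
  set $U$.
  This can be decided with $O(n^2)$ arithmetic operations and comparisons.
\end{corollary}
\begin{proof}
  If the process stops at a polygon, then this polygon is a hub.
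  Conversely, let $H$ be a hub whose vertices lie in the current set $U$, and let $u$ be a vertex of both $H$ and
  $\conv U$.
  The opposite cone of $\conv U$ at $u$ contains that of $H$, so $u$ is not deleted.
  Thus all vertices of $H$ survive.
  Now Theorem~\ref{thm:plane} gives the first claim.

  After sorting the points once, the convex hull can be recomputed in $O(n)$ steps after each deletion.
  Testing whether a vertex is propped takes $O(n)$ orientation tests.
  A point needs to be tested when it first becomes a vertex of $\conv U$, and afterwards only when one of its two
  neighbors is deleted.
  So at most $3n$ tests are made in total.
\end{proof}

\begin{example}
  The \emph{double circle} consists of the vertices of a convex polygon and of one interior point very close to the
  midpoint of each edge.
  A triangle spanned by these points which has such an interior point in its interior must use both endpoints of the
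  corresponding edge.
  A vertex of a hub, however, is interior to a triangle with at most one vertex on the boundary.
  So there is no hub, and all triangulations of the double circle are regular.
\end{example}

\begin{corollary}
  For sets of rational points in general position, with the dimension as part of the input, it can be decided in
  polynomial time whether all triangulations are regular.
\end{corollary}
\begin{proof}
  For $n\ge N$ combine Theorem~\ref{thm:all} with Corollary~\ref{cor:algorithm}.
  For $n<N$ there are boundedly many sets of simplices, and linear programming decides for each of them whether it is
  a triangulation and whether it is regular.
\end{proof}

\section{Open questions}

\subsection{The exceptional sets}
By Theorem~\ref{thm:all} there are finitely many order types in general position with $d\ge3$ and $n\ge d+4$ which
admit a realization with only regular triangulations.
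We expect the bounds from our proof to be far from the truth.
It would be interesting to have the complete list.
A first step is to find the smallest number which can replace $55$ in Proposition~\ref{prop:corank}.

\subsection{Special position}
Without general position there are further infinite families in dimensions three and higher.
For instance, the pyramid over a planar set without a hub has only regular triangulations.
Is there a polynomial-time test for arbitrary point sets in $\RR^3$?

\appendix

\section{A subdivision of \texorpdfstring{$C(14,3)$}{C(14,3)}}\label{sec:appendix}
\noindent
Identify $i\in\{1,\dots,14\}$ with the point $(i,i^2,i^3)$.
Forgetting the last coordinate maps these points to the vertices of a convex $14$-gon.
The point $t$ lies above the plane through $a$, $b$, $c$ if and only if $(t-a)(t-b)(t-c)>0$.
So the convex hull of $a_1<\dots<a_m$ has the lower facets $(a_1,a_i,a_{i+1})$ for $2\le i\le m-1$ and the upper
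facets $(a_i,a_{i+1},a_m)$ for $1\le i\le m-2$.

Begin with the lower boundary of $C(14,3)$, which consists of the triangles $(1,i,i+1)$, and go through the rows of
Table~\ref{tab:cells}.
In each row the lower facets of the cell belong to the current surface, and we replace them by its upper facets.
Each surface is the graph of a piecewise linear function on the $14$-gon.
The last one consists of the triangles $(i,i+1,14)$, so it is the upper boundary.
Hence the cells fill $C(14,3)$ and have disjoint interiors.

They also meet in common faces.
A point which lies in two cells belongs to all surfaces between them.
The face which contains it in its relative interior is never replaced in the meantime, since a replacement raises the
surface strictly at that point.
So this face is a face of both cells.
The intersection of the two cells is thus a convex union of common faces, and hence a common face.

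Eleven of the cells have five vertices.
In the language of binary trees each of these performs two right rotations in a row.
The idea of using the same vertices in several such steps is known from Sundar's work on rotations \cite{Sundar}.

\begin{table}[htb]
  \centering
  \caption{The cells of the subdivision, from bottom to top}
  \label{tab:cells}
  \footnotesize
  \setlength{\tabcolsep}{4pt}
  \begin{tabular}{lll}
    \toprule
    cell & lower facets & upper facets\\
    \midrule
    1,2,3,4,5     & (1,2,3) (1,3,4) (1,4,5)       & (1,2,5) (2,3,5) (3,4,5)\\
    1,2,5,6,7     & (1,2,5) (1,5,6) (1,6,7)       & (1,2,7) (2,5,7) (5,6,7)\\
    1,2,7,8,9     & (1,2,7) (1,7,8) (1,8,9)       & (1,2,9) (2,7,9) (7,8,9)\\
    1,2,9,10,11   & (1,2,9) (1,9,10) (1,10,11)    & (1,2,11) (2,9,11) (9,10,11)\\
    1,2,11,12,13  & (1,2,11) (1,11,12) (1,12,13)  & (1,2,13) (2,11,13) (11,12,13)\\
    1,2,13,14     & (1,2,13) (1,13,14)            & (1,2,14) (2,13,14)\\
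    2,3,5,7,9     & (2,3,5) (2,5,7) (2,7,9)       & (2,3,9) (3,5,9) (5,7,9)\\
    2,3,9,11,13   & (2,3,9) (2,9,11) (2,11,13)    & (2,3,13) (3,9,13) (9,11,13)\\
    2,3,13,14     & (2,3,13) (2,13,14)            & (2,3,14) (3,13,14)\\
    3,4,5,9,13    & (3,4,5) (3,5,9) (3,9,13)      & (3,4,13) (4,5,13) (5,9,13)\\
    3,4,13,14     & (3,4,13) (3,13,14)            & (3,4,14) (4,13,14)\\
    4,5,13,14     & (4,5,13) (4,13,14)            & (4,5,14) (5,13,14)\\
    5,6,7,9,13    & (5,6,7) (5,7,9) (5,9,13)      & (5,6,13) (6,7,13) (7,9,13)\\
    5,6,13,14     & (5,6,13) (5,13,14)            & (5,6,14) (6,13,14)\\
    6,7,13,14     & (6,7,13) (6,13,14)            & (6,7,14) (7,13,14)\\
    7,8,9,13,14   & (7,8,9) (7,9,13) (7,13,14)    & (7,8,14) (8,9,14) (9,13,14)\\
    9,10,11,13,14 & (9,10,11) (9,11,13) (9,13,14) & (9,10,14) (10,11,14) (11,13,14)\\
    11,12,13,14   & (11,12,13) (11,13,14)         & (11,12,14) (12,13,14)\\
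    \bottomrule
  \end{tabular}
\end{table}

\end{document}
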